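\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\numberwithin{equation}{section}
\title[Minimal presentation for the mapping class group]
{A minimal presentation and a minimal classifying space for the mapping
class group of the closed non-orientable surface of genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Szepietowski \cite{Sz} presented the mapping class group of the closed
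non-orientable surface of genus $4$ by $9$ generators and $27$ relations.
We give an explicit presentation with $3$ generators and $9$ relations and
show that neither number can be lowered. We then solve the same problem in
every dimension: we compute the mod $2$ homology of the group in all
degrees and construct a classifying space whose number of $n$-cells equals
the $n$-th mod $2$ Betti number for every $n$.
\end{abstract}

\maketitle

\section{Introduction}
For a closed orientable surface of genus $g$, a simple presentation of the
mapping class group is due to Wajnryb \cite{W}, and Korkmaz \cite{K2}
reduced it to two generators and $4g+2$ relations. For closed
non-orientable surfaces, genus $2$ was treated by Lickorish \cite{L},
genus $3$ by Birman and Chillingworth \cite{BC}, and genus $4$ by
Szepietowski \cite{Sz}, whose presentation has $9$ generators and $27$
relations. Paris and Szepietowski \cite{PS} then found a presentation in
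arbitrary genus, which was shortened by Stukow \cite{S1}. In genus $4$,
after one redundant generator is removed, Stukow's presentation has $5$
generators and $15$ relations.

In the non-orientable case three generators always suffice, and in genus
$4$ three are needed \cite{Sz2}. Two suffice in genus at least $13$
\cite{APY,AO}. Lower bounds for the number of relations come from the
second homology group, but the stable results of Wahl \cite{Wah} and
Randal-Williams \cite{RW} do not reach genus $4$.

Let $F$ be the closed non-orientable surface of genus $4$. We show that
the least number of defining relations for its mapping class group $\M(F)$
is nine, and we attain it on three generators. A presentation is the
$2$-skeleton of a classifying space, so one can ask the same question about
the identities among the relations, and about the cells of each higher
dimension. We determine all these minima and realize them in a single
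complex. They are $1,3,9,20,34,53,\dots$, the mod $2$ Betti numbers of
$\M(F)$, which as far as we know have not been computed before. The proofs
start from the presentation in \cite{PS} and rest on a splitting of $\M(F)$
as an amalgam of the centralizers of two involutions. The argument is
specific to genus $4$, and we make no claim about higher genus.

Section \ref{preli} recalls the relations we need and states the main
results, Theorems \ref{main} and \ref{cells}. In Section \ref{s_pres} we
obtain the splitting and the presentation. Section \ref{s_cent} describes
the two centralizers and computes the homology. Section \ref{s_fin} deals
with finite subgroups, and in Section \ref{s_min} we assemble the
classifying space.

\section{Preliminaries}\label{preli}
\subsection{Basic definitions.}
We view $F$ as a sphere with four crosscaps centered on the equator, and
$\M(F)$ is its group of isotopy classes of homeomorphisms. With the
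conventions of \cite{PS}, for $i=1,2,3$ let $a_i$ be the Dehn twist about
the standard curve through the crosscaps $i$ and $i+1$, and let $u_i$ be the
transposition of these crosscaps. Let $b$ be the Dehn twist about the
two-sided curve $\beta$ which follows the equator through all four
crosscaps.

We write $S_n$ for the symmetric group, $D_{2n}$ for the dihedral group of
order $2n$, and $D_\infty=\Z_2*\Z_2$. A {\it classifying space} $B\Gamma$ is
a connected aspherical CW-complex with fundamental group $\Gamma$. We denote
by $\chi(\Gamma)$ the rational Euler characteristic, and we put
\[P_\Gamma(z)=\sum_{n\ge0}\dim H_n(\Gamma;\F_2)\,z^n,\qquad
\delta(z)=(1-z)^2(1-z^3).\]
The following series are classical (see \cite{AM}):
\begin{equation}\label{series}
\begin{gathered}
P_{\Z_2}=P_{S_3}=\frac1{1-z},\qquad P_{D_4}=P_{D_8}=\frac1{(1-z)^2},\\
P_{D_\infty}=\frac{1+z}{1-z},\qquad P_{S_4}=\frac{1+z^2}{(1-z)(1-z^3)}.
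\end{gathered}
\end{equation}

\subsection{Relations in $\M(F)$.}
\begin{theorem}[{\cite[Theorem 3.6]{PS}}]\label{PS}
The elements $a_1,a_2,a_3,b,u_1,u_2,u_3$ generate $\M(F)$, with the
following defining relations, where $i=1,2$:
\begin{itemize}
\item[(A)] $a_1a_3=a_3a_1$,\ \ $a_ia_{i+1}a_i=a_{i+1}a_ia_{i+1}$,\ \
$b$ commutes with $a_1,a_2,a_3$;
\item[(B)] $u_1u_3=u_3u_1$,\ \ $u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1}$,\ \
$(u_1u_2u_3)^4=(u_1u_2)^3=1$;
\item[(C1)] $a_1u_3=u_3a_1$;
\item[(C2)] $a_iu_{i+1}u_i=u_{i+1}u_ia_{i+1}$;
\item[(C3)] $a_{i+1}u_iu_{i+1}=u_iu_{i+1}a_i$;
\item[(C4)] $a_1u_1a_1=u_1$;
\item[(C5)] $u_2a_1a_2u_1=a_1a_2$;
\item[(C6)] $(u_3b)^2=(a_1a_2a_3)^2(u_1u_2u_3)^2$;
\item[(D)] $a_1(a_2a_3u_3u_2)a_1=a_2a_3u_3u_2$.
\end{itemize}
\end{theorem}

Put
\[m=a_1a_2a_3,\qquad t=mu_3u_2u_1.\]
The class $t$ is induced by the reflection in the equatorial plane
\cite[Remark 2.4]{Sz}. By Lemmas 3.8--3.10 of \cite{PS},
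\begin{gather}
t^2=1,\qquad ta_i=a_it,\qquad tu_it=u_i^{-1}\qquad(i=1,2,3),\label{E1}\\
m^4=1,\qquad (u_1u_2u_3)^2=m^2,\qquad
mu_im^{-1}=u_{i+1}^{-1}\qquad(i=1,2).\label{E2}
\end{gather}
By Theorem 3.1 and Proposition 3.2 of \cite{PS}, the subgroup
$\lr{a_1,a_2,a_3}$ is the braid group $B_4$, on its standard generators,
modulo its center $\lr{m^4}$.

\subsection{Statement of the main results.}
\begin{theorem}\label{main}
The group $\M(F)$ is generated by
\[m=a_1a_2a_3,\qquad x=m^{-1}u_1b,\qquad y=u_3u_2u_1a_1^{-1},\]
with the defining relations
\begin{align*}
&(1)\ m^4=1;\qquad (2)\ x^6=1;\qquad (3)\ (x^2m^{-1})^2=1;\qquad
(4)\ x^3m=mx^3;\\
&(5)\ (x^3y^2)^3=x^3;\qquad (6)\ (m^2x^2m)\,y^2\,(m^2x^2m)=x^2y^2x^2y^{-2};\\
&(7)\ (y^2x^{-2}m^2)^4=1;\qquad (8)\ y^3m=my^3;\qquad
(9)\ y^3(x^2m)^2=(x^2m)^2y^3.
\end{align*}
Every presentation of $\M(F)$ has at least three generators and at least
nine relations.
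\end{theorem}

\begin{theorem}\label{cells}
We have
\begin{align*}
P_{\M(F)}(z)&=\frac{1+z+4z^2+4z^3+2z^4+z^5}{(1-z)^2(1-z^3)}\\
&=1+3z+9z^2+20z^3+34z^4+53z^5+\cdots.
\end{align*}
There is a classifying space for $\M(F)$ with exactly
$\dim H_n(\M(F);\F_2)$ cells of dimension $n$ for every $n\ge0$.
\end{theorem}

\begin{rem}\label{lower}
A CW-complex has at least as many $n$-cells as its $n$-th mod $2$ Betti
number. Hence the complex in Theorem \ref{cells} has the least possible
number of cells in all dimensions at once. Every presentation complex is the
$2$-skeleton of a classifying space, so the formula for $P_{\M(F)}$ also
gives the last sentence of Theorem \ref{main}.
\end{rem}

Let $L$ be the abstract group with generators $a,m,s$ and relations
\begin{itemize}
\item[(L1)] $m^4=s^2=(sm)^3=1$;
\item[(L2)] $(as)^2=(am)^3=1$,\ \ $a_1s_3=s_3a_1$;
\item[(L3)] $a_1a_3=a_3a_1$,
\end{itemize}
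where $a_i=m^{i-1}am^{1-i}$ and $s_i=m^{i-1}sm^{1-i}$. Relations (L1) present
$S_4$, with $m=(1\,2\,3\,4)=s_1s_2s_3$ and $s_i=(i\ i+1)$. Thus the element
$w=s_1s_3$ satisfies
\begin{equation}\label{w}
w^2=1,\qquad wmw=m^{-1},\qquad waw=a^{-1},
\end{equation}
the last equality by (L2). Let $L_0$ be the subgroup $\lr{a,m,w}$ of $L$, and
define
\[\G=\bigl(L\times\lr{h\mid h^2}\bigr)*_{L_0}\bigl(L_0\times\lr{t\mid t^2}\bigr).\]

\begin{prop}\label{sat}
There is a homomorphism $\Phi\colon\G\to\M(F)$ given by
\[a\mapsto a_1,\quad m\mapsto m,\quad s\mapsto u_1t,\quad h\mapsto tb,
\quad t\mapsto t.\]
\end{prop}
\begin{proof}
We compute in $\M(F)$, with $s=u_1t$ and $h=tb$. The two meanings of $a_i$
agree by (A). From (\ref{E1}) and (\ref{E2}) we get $s^2=1$ and
\begin{equation}\label{su}
u_1=s_1t,\qquad u_2=ts_2,\qquad u_3=s_3t.
\end{equation}
Hence $m^3(m^{-1}s)^3=s_3s_2s_1=u_3u_2u_1t=m^{-1}$, which gives (L1). Next,
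$(am)^3=a_1a_2a_3m^3=1$, and the rest of (L2) and (L3) follows from (C4),
(C1), (A) and (\ref{E1}). The element $t$ commutes with $a$ and $m$. Since
$w=u_1u_3^{-1}$, we also have $twt=u_1^{-1}u_3=w^{-1}=w$.

It remains to consider $h$, which commutes with $a$ and $m$. By (C6) and
(\ref{E2}), $(u_3b)^2=1$. Conjugation by powers of $m$ yields
\[bu_3b=u_3^{-1},\qquad b^{-1}u_2b^{-1}=u_2^{-1},\qquad bu_1b=u_1^{-1}.\]
The product of these equalities is $b(u_3u_2u_1)b=t(u_3u_2u_1)t$. As
$u_3u_2u_1=m^{-1}t$, this says that $btb=t$, so $h^2=1$. Finally
$(s_3h)^2=(u_3b)^2=1$. Therefore $h$ commutes with $s_3$, and so with $s$.
\end{proof}

\section{Presentation for $\M(F)$ from a splitting}\label{s_pres}
\begin{prop}\label{iso}
The map $\Phi$ is an isomorphism.
\end{prop}
\begin{proof}
In $\G$ define $u_i$ by (\ref{su}) and put $b=th$ and $\tau=tm$. We check the
relations of Theorem \ref{PS}.

We have $a_1a_2a_3=(am)^3m^{-3}=m$. Since $m$ conjugates $a_1$ to $a_2$,
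relation (L3) gives $a_1a_2a_1=a_2a_1a_2$. Conjugating by $m$ gives the other
braid relation. Both $t$ and $h$ commute with each $a_i$, so (A) holds.

From the definitions, $tu_it=u_i^{-1}$, and conjugation by $\tau$ sends $u_i$
to $u_{i+1}$ and $a_i$ to $a_{i+1}$ for $i=1,2$. Moreover
$u_3u_2u_1=s_3s_2s_1t=\tau^{-1}$. Conjugating this by $t$ and inverting, we
obtain $u_1u_2u_3=\tau$. The equalities $u_1u_3^{-1}=w=twt=u_3^{-1}u_1$ show
that $u_1$ and $u_3$ commute, and the braid relations for the $u_i$ follow as
for the $a_i$. Also $\tau^4=1$ and $(u_1u_2)^3=(s_1s_2)^3=1$. This proves (B).

Relations (C1) and (C4) follow from (L2). By (C1), the equality
$a_2\tau=\tau a_1$ reduces to (C3) for $i=1$, and conjugation by $\tau$ gives
the case $i=2$. Conjugating (C3) by $t$ gives (C2). By (L2), conjugated by
$m^2$, the element $a_3$ commutes with $s_1$, and so with $u_1$. Hence
$mu_1m^{-1}=s_2t=u_2^{-1}$ reduces to (C5). The two sides of (C6) are
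$(s_3h)^2=1$ and $m^2\tau^2=1$. Finally $mu_3u_2u_1=t$, so
$a_2a_3u_3u_2=a_1^{-1}tu_1^{-1}$. This element conjugates $a_1$ to $a_1^{-1}$,
which is (D).

We obtain a homomorphism $\M(F)\to\G$, and it is inverse to $\Phi$ on both
sets of generators.
\end{proof}

From now on we identify $\G$ with $\M(F)$. To express $L$ in terms of finite
groups, put
\[c=sm=s_2s_3,\qquad \sigma=s_3,\qquad j=as,\qquad q=am=jc.\]
Let $U\cong S_4$ be the group on $m,s$ defined by (L1), and let
$U_0=\lr{c,\sigma}\cong S_3$ be the stabilizer of the point $1$ in $U$. If we
replace the generator $a$ by $j$, then (L2) becomes
\begin{equation}\label{U'}
j^2=(jc)^3=1,\qquad j\sigma=\sigma j.
\end{equation}
Adjoining $j$ to $U_0$ subject to (\ref{U'}) produces a group
$U'=\lr{j,c}\rtimes\lr{\sigma}\cong S_4$, in which $\lr{j,c}$ is the
alternating group. Given (L1) and (L2), the element $s_1$ commutes with
$m^2jm^2$ and with $s_3$, and $s_3$ commutes with $j$. Since $a_1=js_1$ and
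$a_3=(m^2jm^2)s_3$, relation (L3) says that $j$ commutes with $m^2jm^2$. Thus
\begin{equation}\label{LA}
L=A/\lr{\!\lr{(jm^2)^4}\!},\qquad\text{where } A=U*_{U_0}U'.
\end{equation}
Each of $U$ and $U'$ retracts onto $U_0$, with $m^2$, respectively $j$, in the
kernel. It follows that $L$ retracts onto each of $U$ and $U'$, so both embed
in $L$.

\begin{lemma}\label{finite}
{\rm(a)} The group $U\times\lr h$ is presented by the generators $m$ and
$x=c^{-1}h$ and relations {\rm(1)--(4)}.

{\rm(b)} The group $U'\times\lr h$ is obtained from $U_0\times\lr h$ by
adjoining the generator $q$ and the two relations
\[(hq)^3=h,\qquad \sigma q\sigma=cqcq^{-1}.\]
\end{lemma}
\begin{proof}
(a) With $c=x^2$ and $h=x^3$, relations (1)--(4) say that $h$ is central and
$h^2=m^4=c^3=(cm^{-1})^2=1$.

(b) The first relation makes $h$ commute with $hq$, so it is equivalent to
$hq=qh$ together with $q^3=1$. Conjugating the second by $\sigma$ and then
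substituting it into the result, we get
\[q=c^{-1}(cqcq^{-1})c^{-1}(qc^{-1}q^{-1}c^{-1})
=qc\,(q^{-1}c^{-1}qc^{-1}q^{-1})\,c^{-1}.\]
Hence $c^{-1}qc^{-1}=q^2=q^{-1}$, and $j=qc^{-1}$ satisfies $j^2=1$. Whenever
$j^2=(jc)^3=1$, we have $cqcq^{-1}=(cj)^2=jc^{-1}$, and then the second
relation is equivalent to $\sigma j\sigma=j$. So the two relations are
equivalent to (\ref{U'}) together with $hj=jh$.
\end{proof}

\begin{prop}\label{pres}
Relations {\rm(1)--(9)} define $\M(F)$ on the generators $m,x,y$.
\end{prop}
\begin{proof}
We have $h=x^3$, $c=x^2$, $\sigma=m^2x^2m$, $j=qx^{-2}$ and $w=(x^2m)^2$. By
Lemma \ref{finite} and (\ref{LA}), the group $L\times\lr h$ has generators
$m,x,q$ and relations (1)--(7), with $q$ written for $y^2$.

Since $L_0=\lr{q,m,w}$, we obtain $\G$ by adjoining an element $t$ with $t^2=1$
which commutes with $q$, $m$ and $w$. Because $q^3=1$, adjoining $t$ with
$t^2=1$ and $tq=qt$ is the same as adjoining $y=q^{-1}t$ with the single
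relation $y^2=q$, and then $t=y^3$. We use this relation to eliminate $q$. The
other two commutation relations are (8) and (9). Finally
$x=m^{-1}sh=m^{-1}u_1b$ and $y=m^{-1}ta_1^{-1}=u_3u_2u_1a_1^{-1}$.
\end{proof}

Combining commuting elements of coprime orders into one generator, as we did
for $x$ and $y$, is a familiar device from short presentations of finite
groups (compare \cite{GKKL}).

\section{Centralizers of $h$ and $t$}\label{s_cent}
A central element of one factor of an amalgam which lies outside the edge
group fixes exactly one vertex of the Bass--Serre tree. Therefore
$L\times\lr h$ and $L_0\times\lr t$ are the centralizers of $h$ and $t$ in
$\M(F)$. The latter is the hyperelliptic mapping class group, for which
presentations were given in \cite{BCG,S2}. We need the following form. Put
\[k=aw,\qquad r=wm,\qquad v=wm^2.\]
By (\ref{w}), $k^2=r^2=1$, and $kr=q$ has order $3$ in $U'$. So
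$\Theta=\lr{k,r}\cong S_3$. Also $\lr{m,w}\subset U$ is isomorphic to $D_8$.

\begin{prop}\label{L0}
Let $A_0=\lr{m,w}*_{\lr r}\Theta$. Then
\[L_0=A_0/\lr{\!\lr{(kvk\cdot m^2)^2}\!}.\]
In $L$ the element $kvk\cdot m^2$ has order $2$, and $jm^2$ has order $4$.
\end{prop}
\begin{proof}
The subgroup $\lr{a,m}=B_4/\lr{m^4}$ is defined by the relations
$m^4=(am)^3=1$ and (L3); see the start of the proof of Proposition \ref{iso}.
By (\ref{w}), $w$ normalizes this subgroup and acts by $-1$ on its
abelianization $\Z_{12}$. Hence $L_0=\lr{a,m}\rtimes\lr w$, and $L_0$ is defined
by these relations together with (\ref{w}). All of them other than (L3) form a
presentation of $A_0$. In $A_0$ we have
\[a_1a_3w=kvk\cdot m^2,\qquad a_3a_1w=m^2\cdot kvk,\]
so (L3) is equivalent to $(kvk\cdot m^2)^2=1$.

The element $a_1a_3$ has infinite order, since its image under
$B_4/\lr{m^4}\to PSL_2(\Z)$ is parabolic. Thus
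$kvk\cdot m^2=a_1a_3w=(jm^2)^2$ is nontrivial in $L$.
\end{proof}

\begin{prop}\label{euler}
Each of $L$ and $L_0$ has a subgroup of finite index with a finite
$2$-dimensional classifying space, and $\chi(L)=\chi(L_0)=1/24$.
\end{prop}
\begin{proof}
An extension with free kernel of rank $3$ and free quotient of rank $2$ has a
finite $2$-dimensional classifying space, of Euler characteristic $2$. The pure
braid group on four strands modulo its center is such an extension, and it has
index $48$ in $L_0$. This settles the case of $L_0$.

Let $\M'$ be the mapping class group of $\RP^2$ with four marked points. The
pure mapping class group of $\RP^2$ with two marked points has order $4$
\cite{K1}. By two applications of the Birman exact sequence (see
\cite[Section 2]{PS}), $\M'$ contains an extension of the above kind with index
$4\cdot24$, so $\chi(\M')=1/48$. It suffices to show that $L$ is isomorphic to
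a subgroup of index $2$ in $\M'$. We use an argument of Birman--Hilden type.

The fixed set of the reflection $t$ consists of $\beta$ and one further point
on each crosscap. On an annulus $S^1\times[-1,1]$ around $\beta$ we may take
$t(\theta,\rho)=(\theta,-\rho)$ and
$b(\theta,\rho)=(\theta+\pi(1+\rho),\rho)$. Then $h=tb$ is an involution of $F$
with no fixed point in the annulus, and so with exactly four fixed points. The
quotient is a closed surface of Euler characteristic $(-2+4)/2=1$. It is thus
$\RP^2$ with four cone points of order $2$, and its orbifold fundamental group
is
\[\Pi=\lr{d,e_1,\dots,e_4\mid e_i^2=1,\ d^2e_1e_2e_3e_4=1}.\]

For a closed hyperbolic $2$-orbifold without mirrors, the outer automorphism
group of the orbifold fundamental group is the group of isotopy classes of
homeomorphisms preserving the set of cone points and their orders (the
theorems of Nielsen and Baer for planar groups, see \cite{ZVC}). So
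$\M(F)=\Out(\pi_1F)$ and $\M'=\Out(\Pi)$. The centralizer of $\pi_1F$ in $\Pi$
is trivial. Hence $\Pi$ is the preimage of $\lr h$ in $\Aut(\pi_1F)$, and its
normalizer there is the group of automorphisms of $\Pi$ preserving $\pi_1F$.
Dividing by $\Pi$, we identify $L=(L\times\lr h)/\lr h$ with the stabilizer of
$\pi_1F$ in $\Out(\Pi)$.

There are exactly two torsion-free subgroups of index $2$ in $\Pi$, the kernels
of the two maps to $\Z_2$ which are nontrivial on every $e_i$. They are
exchanged by the automorphism $d\mapsto d^2e_1d^{-1}$, $e_1\mapsto de_1d^{-1}$
fixing $e_2,e_3,e_4$. So the stabilizer has index $2$.
\end{proof}

The ordered pairs of involutions $(j,m^2)$ and $(kvk,m^2)$ define homomorphisms
$D_\infty\to A$ and $D_\infty\to A_0$.

\begin{prop}\label{asph}
The homotopy pushouts of the diagrams
\[BA\leftarrow BD_\infty\rightarrow BD_8,\qquad
BA_0\leftarrow BD_\infty\rightarrow BD_4\]
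are classifying spaces for $L$ and $L_0$ respectively.
\end{prop}
\begin{proof}
Let $(A_*,D,\Lambda)$ be $(A,D_8,L)$ or $(A_0,D_4,L_0)$, and let $Y$ be the
pushout. By (\ref{LA}) and Proposition \ref{L0}, $\pi_1Y=\Lambda$, and $D$ and
the two finite factors of $A_*$ embed in $\Lambda$. In both cases
$\chi(A_*)+1/|D|=\chi(\Lambda)$, because
\[\Bigl(\frac1{24}+\frac1{24}-\frac16\Bigr)+\frac18=
\Bigl(\frac18+\frac16-\frac12\Bigr)+\frac14=\frac1{24}.\]

Let $\Lambda'\subset\Lambda$ be a subgroup as in Proposition \ref{euler}, of
index $\nu$, and let $Y'\to Y$ be the corresponding covering. The group
$\Lambda'$ is torsion-free, so its preimage in $A_*$ is free. Up to homotopy,
the part of $Y'$ over $BA_*$ is therefore a finite graph of Euler characteristic
$\nu\chi(A_*)$. The part over $BD$ consists of $\nu/|D|$ points, and the part
over $BD_\infty$ consists of one circle for each of these points. Thus $Y'$ is
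homotopy equivalent to a finite $2$-complex of Euler characteristic
$\chi(\Lambda')$.

Compare this complex with a finite $2$-dimensional classifying space for
$\Lambda'$. Schanuel's lemma gives
$\pi_2(Y')\oplus(\Z\Lambda')^\mu\cong(\Z\Lambda')^\mu$ for some $\mu$. By a
theorem of Kaplansky \cite{Kap}, a surjective endomorphism of a finitely
generated free module over an integral group ring is injective. So
$\pi_2(Y')=0$, and $Y'$ and $Y$ are aspherical.
\end{proof}

\begin{prop}\label{homology}
The series $P_{\M(F)}$ is as stated in Theorem \ref{cells}.
\end{prop}
\begin{proof}
In each of our decompositions the mod $2$ homology of the edge group injects
into that of a vertex group. For $U_0\to U$, $\lr r\to\Theta$ and
$L_0\to L_0\times\lr t$ this holds because there are retractions. For
$D_\infty\to D_4=\Z_2^2$ it holds because $\RP^\infty\vee\RP^\infty\subset
\RP^\infty\times\RP^\infty$ is injective in homology, and this map factors
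through $D_\infty\to D_8$. The Mayer--Vietoris sequences therefore break into
short exact sequences. By (\ref{series}) and Proposition \ref{asph},
\[P_L=\frac{2(1+z^2)}{(1-z)(1-z^3)}-\frac1{1-z}+\frac{z^2}{(1-z)^2},\qquad
P_{L_0}=\frac{1+z^2}{(1-z)^2},\]
and by Proposition \ref{iso},
\begin{equation}\label{total}
P_{\M(F)}=\frac{P_L+zP_{L_0}}{1-z}
=\frac{1+2z^2+z^3}{\delta}+\frac{z+z^2+z^3}{(1-z)^3}.
\end{equation}
Since $\delta=(1-z)^3(1+z+z^2)$, this is the stated series.
\end{proof}

Propositions \ref{pres} and \ref{homology}, with Remark \ref{lower}, prove
Theorem \ref{main}.

\section{Classifying spaces of the finite subgroups}\label{s_fin}
We say that a homomorphism $H\to\Gamma$ has {\it cell series} $\sum p_nz^n$ if
it is induced by an inclusion of CW-complexes $BH\subset B\Gamma$ with exactly
$p_n$ cells of dimension $n$ outside $BH$. Any model of $BH$ can then be used,
by gluing along a cellular homotopy equivalence.

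\begin{prop}\label{fincells}
\begin{itemize}
\item[(a)] $D_8$ has a classifying space whose cells are counted by
$1/(1-z)^2$.
\item[(b)] $U\times\lr h$ has a classifying space whose cells are counted by
$(1+z^2)/\delta$.
\item[(c)] $U_0\times\lr h\to U'\times\lr h$ has cell series
$z+z^2+(z^2+z^3)/\delta$. The new $1$-cell represents $q$.
\item[(d)] $\Theta\to\Theta\times\lr t$ has cell series $z/(1-z)^2$. The new
$1$-cell represents $y$, and one of the new $2$-cells is attached along
$y^2q^{-1}$.
\end{itemize}
\end{prop}

The proof follows Swan's method for minimal resolutions \cite{Sw1}. We need a
special case of the Forster--Swan theorem \cite{Sw2}, and we include its proof.

\begin{lemma}\label{FS}
Let $\Gamma$ be finite, $M$ a finitely generated $\Z\Gamma$-module and
$\mu\ge1$. Suppose that $M/pM$ is generated by $\mu$ elements for every prime
$p$, and that $\Q\otimes M$ is generated by $\mu-1$ elements over $\Q\Gamma$.
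Then $M$ is generated by $\mu$ elements.
\end{lemma}
\begin{proof}
If $\mu=1$, then $M$ is finite and its primary components are cyclic modules,
so $M$ is a cyclic module. If $\mu>1$, choose
$\eta_1,\dots,\eta_{\mu-1}\in M$ generating a submodule of finite index $\nu$.
They generate $M/pM$ when $p\nmid\nu$. By the Chinese remainder theorem, some
$\xi_0\in M$ belongs to a generating $\mu$-tuple of $M/pM$ for every
$p\mid\nu$. The same is true of $\xi=\xi_0+\ell\nu\eta_1$ for any integer
$\ell$. For large $\ell$ the elements $\xi,\eta_2,\dots,\eta_{\mu-1}$ generate
$\Q\otimes M$, because generation is an open condition. Then $M/\Z\Gamma\xi$
satisfies the hypotheses for $\mu-1$, and we finish by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fincells}]
In (a) and (b) let $\Gamma$ be the given group and $N=\Z$. Let $X$ be the
complex of the Coxeter presentation in (a), and of the presentation in Lemma
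\ref{finite}(a) in (b). In (c) and (d) denote the inclusion by $H\to\Gamma$ and
put $N=\ker(\Z[\Gamma/H]\to\Z)$. Here let $X$ be $BH$ with one $1$-cell and two
$2$-cells attached. In (c) they are given by Lemma \ref{finite}(b). In (d) they
are given by the generator $y$ and the relations $y^2=q$, $(ry)^2=1$, which turn
$\Theta$ into $\Theta\times\lr t\cong D_{12}$.

The cellular chain complex of the universal cover of $X$ is the beginning of a
free resolution of $N$. In (c) and (d) we take it relative to the preimage of
$BH$, whose components are contractible, and we lower degrees by one. By the
Hurewicz theorem, the kernel of its last differential is the first homotopy
group of $X$ that remains to be killed. Inductively, every continuation of the
resolution is realized by attaching cells. So we must continue it with ranks
$f_n$, where $f=\sum f_nz^n$ is given in the table below. The ranks already
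present agree with $f$.

Put $R=1/((1-z)(1-z^2))$ and $Q=R/(1-z^3)$, and denote coefficients of series
by subscripts. Then $R_n=\lfloor n/2\rfloor+1\le Q_n$, and $Q_n$ is the integer
nearest to $(n+3)^2/12$. In particular $Q_n\le2Q_{n-1}$ for $n\ge1$. Let
$\varphi=f/(1+z)$, so that $\varphi_n=f_n-f_{n-1}+\dots\pm f_0$. The last two
columns of the table are explained below.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
 & f & \varphi & e(\F_2) & e(E)\\ \hline
\text{(a)} & 1/(1-z)^2 & R & R & \\
\text{(b)} & (1+z^2)/\delta & (1+z^2)Q & (1+z^2)Q & zQ\\
\text{(c)} & 1+z+(z+z^2)/\delta & 1+(z+z^2)Q & (z+z^2)Q & Q\\
\text{(d)} & 1/(1-z)^2 & R & R & 0\\ \hline
\end{array}
\]

Suppose that $n\ge2$ and that we have an exact sequence
\[0\to\Omega\to C_{n-1}\to\dots\to C_0\to N\to0\]
with $C_i$ free of rank $f_i$. We must generate $\Omega$ by $f_n$ elements. For
a simple module $S$ over $\Q\Gamma$ or $\F_p\Gamma$ put
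\[e(S)=\frac1{1+z}\sum_{i\ge0}\dim\Ext^i_{\Z\Gamma}(N,S)\,z^i.\]
Applying $\Hom_\Gamma(-,S)$ and taking Euler characteristics gives
\begin{equation}\label{hom}
\dim\Hom_\Gamma(\Omega,S)=\varphi_{n-1}\dim S+e_n(S).
\end{equation}
A finite-dimensional module over a finite-dimensional algebra is generated by
$\mu$ elements exactly when its space of homomorphisms to each simple module $S$
has dimension at most $\mu\dim S$.

Over $\Q$ only $\Ext^0$ can be nonzero, and $N$ is cyclic, so
$e_n(S)\le\dim S$. The table shows that $\varphi_n\ge2$. Hence
$\Q\otimes\Omega$ is generated by $\varphi_{n-1}+1\le f_n-1$ elements. By
(\ref{hom}) and Lemma \ref{FS}, it remains to prove that
\begin{equation}\label{ineq}
e_n(S)\le\varphi_n\dim S\qquad\text{for every simple $\F_p\Gamma$-module $S$.}
\end{equation}

{\it Case 1: $p$ is odd.} A Sylow $p$-subgroup of $\Gamma$ has order $1$ or $3$,
and restriction to it is injective on $\Ext^i(N,S)$. In (a), (b) and (d) the
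module $N$ restricts to $\Z$. Thus $\dim\Ext^i(N,S)\le\dim S$ for all $i$, and
$e_n(S)\le R_n\dim S\le\varphi_n\dim S$. In (c) the module $N$ restricts to a
free module. Thus only $\Ext^0$ can be nonzero, and $e_n(S)\le\dim S$.

{\it Case 2: $p=2$.} The simple modules are $\F_2$ and, except in (a), the
$2$-dimensional module $E$ coming from the quotient $S_3$ of $\Gamma$. The
permutation module of $S_3$ on three points is $\F_2\oplus E$. By Shapiro's
lemma and (\ref{series}), $H^*(S_3;E)=0$, while $H^*(S_4;E)$ has the series
\[P_{D_8}-P_{S_4}=\frac{z}{(1-z)(1-z^3)}.\]
In (a), (b) and (d) we have $N/2N=\F_2$, so $\Ext^i(N,S)=H^i(\Gamma;S)$, and the
K\"unneth formula gives the entries of the table. In (c) the group $\Gamma$
retracts onto $H$ and acts on $S$ through this retraction. So restriction
$H^*(\Gamma;S)\to H^*(H;S)$ is onto, and the sequence
$0\to N\to\Z[\Gamma/H]\to\Z\to0$ gives
\[\dim\Ext^i(N,S)=\dim H^{i+1}(\Gamma;S)-\dim H^{i+1}(H;S).\]
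These dimensions have the series $(z+z^2)/\delta$ for $S=\F_2$ and $1/\delta$
for $S=E$, which gives row (c). Now (\ref{ineq}) can be read off the table,
using $Q_n\le2Q_{n-1}$ for $E$ in row (c).
\end{proof}

\section{The minimal classifying space}\label{s_min}
We now finish the proof of Theorem \ref{cells}. We use three properties of cell
series. First, they add under composition. Second, multiplying both groups by
$\Z_2$ divides the series by $1-z$, as one sees by taking the product with
$\RP^\infty$. Third, suppose that $H\to\Gamma$ has cell series $p$ and that the
homotopy pushout of $B\Lambda\leftarrow BH\to B\Gamma$ is aspherical. Then the
map from $\Lambda$ to the fundamental group of the pushout has cell series $p$.
This applies in particular to amalgamated products.

\begin{lemma}\label{dihedral}
The maps $A\to L$ and $\Theta\to L_0$ have cell series $z^2/(1-z)^2$ and
$(z+z^2)/(1-z)^2$ respectively.
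\end{lemma}
\begin{proof}
Let $D$ be $D_4$ or $D_8$. It has a classifying space whose cells are counted by
$1/(1-z)^2$, namely $\RP^\infty\times\RP^\infty$ or the complex of Proposition
\ref{fincells}(a). Consider the disc bundle over it associated with the
reflection representation of $D$ on the plane. Its total space is a $BD$, and its
boundary circle bundle is a $BD_\infty$. The former is obtained from the latter
by attaching one $(n+2)$-cell for each $n$-cell of the base. So $D_\infty\to D$
has cell series $z^2/(1-z)^2$. By Proposition \ref{asph}, the same holds for
$A\to L$ and $A_0\to L_0$.

The composition $\lr r\to\lr r*\lr w\to\lr{m,w}=D_8$ has cell series
\[\frac z{1-z}+\frac{z^2}{(1-z)^2}=\frac z{(1-z)^2},\]
and hence so does $\Theta\to A_0$. Composing with $A_0\to L_0$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cells}]
The homology was computed in Proposition \ref{homology}. For the complex, start
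from Proposition \ref{fincells}(b) and attach cells according to
\[U\times\lr h\to A\times\lr h\to L\times\lr h.\]
By Proposition \ref{fincells}(c) and Lemma \ref{dihedral}, we obtain a
classifying space $X_1$ for $L\times\lr h$ whose cells are counted by
\begin{equation}\label{X1}
\frac{1+z^2}\delta+\Bigl(z+z^2+\frac{z^2+z^3}\delta\Bigr)+\frac{z^2}{(1-z)^3}.
\end{equation}
It has one vertex, and one of its $1$-cells represents $q$.

Choose a classifying space $Y$ for $\Theta$ with one vertex and with a $1$-cell
representing $q$. Enlarge it to $Y^+=B(\Theta\times\lr t)$ by Proposition
\ref{fincells}(d), and to $Y_0=BL_0$ by Lemma \ref{dihedral}. The inclusion
$Y\subset Y^+$ extends to a cellular homotopy equivalence
$Y\times\RP^\infty\to Y^+$. Gluing $Y_0\times\RP^\infty$ to $Y^+$ along this map
produces a classifying space $X_2\supset Y_0$ for $L_0\times\lr t$. Its cells
outside $Y_0$ are counted by
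\begin{equation}\label{X2}
\frac z{(1-z)^2}+\frac{z+z^2}{(1-z)^2}\cdot\frac z{1-z}=\frac{z+z^3}{(1-z)^3}.
\end{equation}

Glue $X_2$ to $X_1$ along a cellular map $Y_0\to X_1$ which induces the inclusion
of $L_0$ and identifies the two $1$-cells named $q$. By Proposition \ref{iso},
the result $X$ is a classifying space for $\M(F)$. Adding (\ref{X1}) and
(\ref{X2}) and comparing with (\ref{total}), we find that the cells of $X$ are
counted by $P_{\M(F)}+z+z^2$.

One $2$-cell of $X$ is attached along $y^2q^{-1}$. Together with the vertex and
the $1$-cells $y$ and $q$, it forms a subcomplex which deformation retracts onto
the circle $y$. Glue $X$ to that circle along the retraction. This preserves the
homotopy type and removes one $1$-cell and one $2$-cell. The cells of the
resulting classifying space are counted by $P_{\M(F)}$.
\end{proof}

\end{document}
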